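\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[square,numbers]{natbib}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\I}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}
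\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\tM}{\widetilde M}

\title{Dimension-free stability of Raikov's theorem\\ for random vectors and point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raikov's theorem states that the independent summands of a Poisson random variable are themselves Poisson. We show that this theorem is stable uniformly in the dimension, and we find the exponent of stability. Suppose that the superposition of two independent point processes on an arbitrary measurable space is within total variation distance $\eps$ of a finite Poisson process, and put $L=\log(1/\eps)$. Then each of them is within $O(\sqrt{\log L/L})$ of a Poisson process, with a constant that depends only on the total intensity. The exponent $1/2$ is optimal for every non-zero non-atomic intensity measure, although in each fixed dimension the correct order is $\log L/L$. The upper bound is obtained by evaluating generating functions at complex Gaussian points, and the examples come from a positivity result for a signed spanning forest polynomial. As applications, we treat compound Poisson laws with rationally independent jumps and stability in a Wasserstein distance.
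\end{abstract}

\section{Introduction and main results}

Let $\bX$ and $\bY$ be independent random vectors in $\N_0^d$, where $\N_0=\{0,1,2,\dots\}$. For $\lambda\in[0,\infty)^d$, write $\Pi_\lambda$ for the law of a vector with independent Poisson components of means $\lambda_1,\dots,\lambda_d$, and put $|\lambda|=\lambda_1+\dots+\lambda_d$. By Raikov's theorem \cite{Raikov} and its multivariate version \cite{Teicher}, $\bX+\bY$ can have the law $\Pi_\lambda$ only if both summands have laws of this form. The stability problem asks how much of this conclusion survives when the hypothesis holds approximately. We measure errors in the total variation distance $d_{TV}$, and we are interested in the quantity
\[
\Delta(\bX)=\inf_{\mu\in[0,\infty)^d}d_{TV}(\bX,\Pi_\mu)
\]
under the assumption $d_{TV}(\bX+\bY,\Pi_\lambda)\le\eps$. Throughout,
\[
0<\eps\le e^{-3}\qquad\text{and}\qquad L=\log(1/\eps).
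\]

The quantitative stability of decompositions goes back to Sapogov's work \cite{Sapogov} on Cram\'er's theorem; see \cite{LO,Chi86} for accounts of the subject and \cite{BCG} for more recent developments. For the univariate Poisson law, the first estimate is due to Shalaevskii \cite{Shal}. In the L\'evy and Kolmogorov metrics, Ma\v{c}ys obtained the bound $C(\lambda)\sqrt{\log L/L}$ in \cite{Mac71}, and an example of order $(\log L/L)^2$ in \cite{Mac76}. Exact orders on the real line were then studied by Chistyakov \cite{Chi76,Chi79}.

These results leave open whether Raikov's theorem is stable uniformly in $d$, which is the same as asking whether it is stable for point processes. We are not aware of any earlier result of this kind, even without a rate. The question cannot be reduced to the univariate one by considering the sums $\sum_{i\in S}X_i$. Correlations with irregular signs nearly cancel in all such sums, while they contribute in full to the total variation distance. Our first result gives an affirmative answer.

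\begin{theorem}\label{thm:upper}
Let $\bX$ and $\bY$ be independent random vectors in $\N_0^d$, $d\in\N$, and suppose that $d_{TV}(\bX+\bY,\Pi_\lambda)\le\eps$. Then
\begin{equation}\label{eq:main}
\Delta(\bX)\le C(1+|\lambda|)^2\min\left\{\sqrt{\frac{\log L}{L}},\ \frac{\log(dL)}{L}\right\},
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

The main point is the first term of the minimum. The second term comes from the classical method and is included for comparison; we claim no novelty for it when $d=1$. For fixed $d$ and $\lambda\ne0$ it has the correct order $\log L/L$, see Remark~\ref{rem:fixed}. One might therefore expect the square root to be an artefact of the proof. The next theorem shows that it is not.

\begin{theorem}\label{thm:lower}
For every $\theta>0$ there are $c_\theta,\eps_\theta>0$ with the following property. Let $\eps\le\eps_\theta$, $d\ge\eps^{-4}$ and $\lambda=(\theta/d,\dots,\theta/d)$. Then there exist independent random vectors $\bX$ and $\bY$ in $\{0,1\}^d$ such that
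\[
d_{TV}(\bX+\bY,\Pi_\lambda)\le\eps\qquad\text{and}\qquad
\min\{\Delta(\bX),\Delta(\bY)\}\ge\frac{c_\theta}{\sqrt L\,\log L}.
\]
\end{theorem}

We now turn to point processes. Let $\X$ be a measurable space. By a point process on $\X$ we mean a random $\N_0$-valued measure $\xi$, where the space of such measures carries the $\sigma$-field generated by the maps $\nu\mapsto\nu(W)$, with $W\subset\X$ measurable. For a finite measure $\lambda$ on $\X$, we let $\Pi_\lambda$ be the law of the Poisson process with intensity measure $\lambda$ and put $|\lambda|=\lambda(\X)$. We set $\Delta(\xi)=\inf_\mu d_{TV}(\xi,\Pi_\mu)$, where $\mu$ ranges over the finite measures on $\X$. The modulus of stability of $\Pi_\lambda$ is
\[
\beta_\lambda(\eps)=\sup\big\{\Delta(\xi):\ \xi\text{ and }\zeta\text{ are independent and }d_{TV}(\xi+\zeta,\Pi_\lambda)\le\eps\big\}.
\]

\begin{theorem}\label{thm:process}
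Let $\lambda$ be a finite measure on a measurable space $\X$. Then
\[
\beta_\lambda(\eps)\le C(1+|\lambda|)^2\sqrt{\frac{\log L}{L}},
\]
where $C$ is an absolute constant. If $\lambda$ is non-atomic and $\theta=|\lambda|>0$, then also
\[
\beta_\lambda(\eps)\ge\frac{c_\theta}{\sqrt L\,\log L}\qquad\text{for }\eps\le\eps_\theta.
\]
\end{theorem}

Thus $\beta_\lambda(\eps)=L^{-1/2+o(1)}$ for every non-zero non-atomic $\lambda$, and in particular for the homogeneous Poisson process on an interval. On a finite space one has $\beta_\lambda(\eps)=L^{-1+o(1)}$ instead. No topology, moments or densities are assumed, and the upper bound allows the space and the intensity measure to vary with $\eps$. The two bounds in Theorem~\ref{thm:process} differ by a factor $(\log L)^{3/2}$. We do not determine the exact logarithmic correction, nor the optimal dependence on $|\lambda|$.

We give two applications. In Subsection~\ref{sec:cp}, we consider compound Poisson laws with rationally independent jumps and allow arbitrary summands. This shows that the exponent $1/2$ already occurs on the real line if one asks for uniformity in the number of jump sizes. In Subsection~\ref{sec:wass}, we show that the exponent is unchanged when $d_{TV}$ is replaced by a Wasserstein distance.

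The proof of Theorem~\ref{thm:upper} follows the scheme of \cite{Sapogov,Shal,Mac71}: one truncates, finds a region in which the generating function has no zeros, and estimates its logarithm there. To remove the dimension, we restrict the generating function to a random complex line with Gaussian direction. We then compare an exponential moment of each homogeneous part of the logarithm with a lower bound on the tail of a Gaussian chaos.

For Theorem~\ref{thm:lower}, we give the two summands opposite pair interactions with random signs. A purely quadratic perturbation of the logarithm of the generating function would produce negative probabilities, so we complete it by a sum over trees. The main work is to show that the resulting forest polynomial is positive. Its determinantal representation uses the counting argument of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}, and is in the spirit of the supersymmetric treatment of tree diagrams in \cite{PS}. The device of making an indefinite Gaussian covariance positive by adding independent noise at each site is familiar from \cite{BB}.

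Section~\ref{sec:proofs} contains the proofs of the three theorems, and Section~\ref{sec:appl} the applications.

\section{Proofs of the main results}\label{sec:proofs}

For $m\in\N_0^d$ we use the notation $z^m=\prod_iz_i^{m_i}$ and $m!=\prod_im_i!$, and $e_1,\dots,e_d$ are the unit vectors. For a power series $F=\sum_mF_mz^m$, we write $F_{[k]}$ for its homogeneous part of degree $k$ and put $\|F\|_1=\sum_m|F_m|$. This norm is submultiplicative. The generating function of $\Pi_\lambda$ is $G_\lambda(z)=\exp(\lambda\cdot z-|\lambda|)$. The letter $C$ denotes absolute constants, which may change from line to line.

The upper bounds follow from a statement that also identifies the approximating law.

\begin{proposition}\label{prop:upper}
In the setting of Theorem~\ref{thm:upper}, put $\Lambda=1+|\lambda|$ and let $\tau$ be either of the numbers
\[
\tau_1=\Lambda^2\sqrt{\frac{200\log L}{L}},\qquad \tau_2=\Lambda^2\,\frac{200\log(dL)}{L}.
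\]
If $\tau\le10^{-3}$, then $\P(\bX=0)>0$, and the vector $\mu$ with $\mu_i=\P(\bX=e_i)/\P(\bX=0)$ satisfies
\[
|\mu|\le3\Lambda\qquad\text{and}\qquad d_{TV}(\bX,\Pi_\mu)\le400\tau.
\]
\end{proposition}

We need two lemmas. The first is a form of the Borel--Carath\'eodory inequality that is suited to taking expectations.

\begin{lemma}\label{lem:circle}
Let $f$ be an entire function without zeros in the closed unit disc, and write $\log(f(w)/f(0))=\sum_{k\ge1}c_kw^k$. Then, for all $k\ge1$,
\[
e^{|c_k|}\le\frac1\pi\int_0^{2\pi}\left|\frac{f(e^{it})}{f(0)}\right|^2dt.
\]
\end{lemma}

\begin{proof}
Write $c_k=|c_k|e^{i\alpha}$. By the orthogonality of the trigonometric system,
\[
|c_k|=\int_0^{2\pi}\log\left|\frac{f(e^{it})}{f(0)}\right|^2\,\frac{1+\cos(kt+\alpha)}{2\pi}\,dt.
\]
The last factor is a probability density bounded by $1/\pi$, so Jensen's inequality gives the claim.
\end{proof}

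Let $g=(g_1,\dots,g_d)$ have independent standard complex Gaussian components, with $\E|g_i|^2=1$. The monomials $g^m$ are orthogonal and $\E|g^m|^2=m!$. A homogeneous polynomial $Q$ of degree $k$ in $g$ is harmonic, so it belongs to the $k$-th Wiener chaos. Nelson's hypercontractive inequality \cite[Theorem 5.10]{Janson} therefore gives
\begin{equation}\label{eq:hyper}
\|Q\|_{L^{q'}}\le\Big(\frac{q'-1}{q-1}\Big)^{k/2}\|Q\|_{L^q},\qquad 1<q\le q'<\infty.
\end{equation}
The next lemma is a crude relative of the tail estimates in \cite{Latala}. We include a proof because we need constants that do not depend on $k$.

\begin{lemma}\label{lem:chaos}
Let $Q$ be a homogeneous polynomial of degree $k\ge2$, let $v^2=\E|Q(g)|^2$, and let $s\ge k$. Then
\[
\P\Big(|Q(g)|\ge\frac{v}{2e}\sqrt{s/k}\Big)\ge e^{-6s}.
\]
\end{lemma}

\begin{proof}
We may assume that $v>0$. Put $r=\lceil s/k\rceil$ and $\alpha=\sqrt{1-1/k}$, and let $g'$ be an independent copy of $g$. For each $t$, the vector $\alpha g+k^{-1/2}e^{it}g'$ has the law of $g$, and
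\[
\frac1{2\pi}\int_0^{2\pi}e^{-it}Q(\alpha g+k^{-1/2}e^{it}g')\,dt=\alpha^{k-1}k^{-1/2}\sum_{j=1}^d\partial_jQ(g)\,g_j'.
\]
Given $g$, the last sum is complex Gaussian with variance $\sum_j|\partial_jQ(g)|^2$, and this variance has expectation $kv^2$. Hence the $2r$-th absolute moment of the sum is at least $r!(kv^2)^r$. Since $\alpha^{k-1}\ge e^{-1/2}$ and $r!\ge(r/e)^r$, Minkowski's inequality yields
\[
\|Q\|_{L^{2r}}\ge v\sqrt r/e.
\]
By \eqref{eq:hyper}, $\|Q\|_{L^{4r}}\le3^{k/2}\|Q\|_{L^{2r}}$. The Paley--Zygmund inequality for $|Q|^{2r}$ and the bound $kr\le2s$ now give
\[
\P\big(|Q(g)|\ge\tfrac12\|Q\|_{L^{2r}}\big)\ge\tfrac9{16}\,3^{-2kr}\ge\tfrac9{16}\,3^{-4s}\ge e^{-6s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Add to $\bY$ an independent Poisson vector with all means equal to $1/d$, and change $\lambda$ accordingly. This does not increase the distance in the hypothesis, so we may assume that $|\lambda|=\Lambda\ge1$ and $\lambda_i\ge1/d$ for all $i$. Put $\bar d=1$ if we consider $\tau_1$, and $\bar d=d$ if we consider $\tau_2$. Define
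\[
s=\frac{L}{200\log(\bar dL)},\qquad K=2e^\Lambda.
\]
Then $\tau=\Lambda^2/\sqrt s$ in the first case and $\tau=\Lambda^2/s$ in the second. In both cases,
\[
s\ge1000\Lambda^2,\qquad \Lambda/s\le\tau,\qquad L\ge200s,\qquad 3K^2\eps\le e^{-3L/4}\le\tau.
\]

\emph{Step 1: truncation.} Let $p$, $q$ and $\pi$ be the probability mass functions of $\bX$, $\bY$ and $\Pi_\lambda$. We have $p(0)q(0)\ge e^{-\Lambda}-\eps\ge1/K$, so $p(0),q(0)\ge1/K$. Moreover,
\[
|\mu|\le\frac{\P(|\bX+\bY|=1)}{p(0)q(0)}\le K(\Lambda e^{-\Lambda}+\eps)\le3\Lambda.
\]
Let $A$ and $B$ be the entire functions with coefficients
\[
A_m=\min\{p(m),2\lambda^m/m!\},\qquad B_m=\min\{q(m),2\lambda^m/m!\}.
\]
Note that $A_0=p(0)$. Since $p\le K(p*q)$ and $2\lambda^m/m!=K\pi(m)$,
\begin{equation}\label{eq:trunc}
\sum_m\big(p(m)-A_m\big)\le K\sum_m\big((p*q)(m)-\pi(m)\big)_+\le K\eps.
\end{equation}
The same estimate holds for $q$ and $B$. Thus $R=AB-G_\lambda$ satisfies
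\begin{equation}\label{eq:Rcoef}
\|R\|_1\le3K\eps\le e^{-3L/4}\qquad\text{and}\qquad|R_m|\le4(2\lambda)^m/m!.
\end{equation}
Let $z\in[0,4\bar ds]^d$ with $\lambda\cdot z\le4s$. We use the first bound in \eqref{eq:Rcoef} for $|m|\le50s$ and the second for $|m|>50s$. As $(4\bar ds)^{50s}\le(\bar dL)^{50s}=e^{L/4}$, we obtain
\begin{equation}\label{eq:Rsmall}
\sum_m|R_m|z^m\le e^{-L/2}+4\sum_{n>50s}\frac{(8s)^n}{n!}\le e^{-100s}+4e^{(8e-50)s}\le e^{-26s}.
\end{equation}
Let $\Phi$ be the formal power series $\log(A/A_0)$. In the next two steps we show that
\begin{equation}\label{eq:gamma}
\sum_{2\le k\le s}\|\Phi_{[k]}\|_1\le160\tau.
\end{equation}

\emph{Step 2: proof of \eqref{eq:gamma} for $\tau=\tau_1$.} Define $\bZ$ by $Z_i=g_i\sqrt{s/(\Lambda\lambda_i)}$. For a power series $F$,
\begin{equation}\label{eq:fock}
\E|F(\bZ)|^2=\sum_m|F_m|^2\,\frac{m!}{\lambda^m}\Big(\frac s\Lambda\Big)^{|m|}
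\end{equation}
whenever $F$ is entire and the right-hand side is finite. In particular, $\E|A(\bZ)|^2\le4e^s$. By the Cauchy--Schwarz inequality, \eqref{eq:Rcoef}, \eqref{eq:Rsmall} and \eqref{eq:fock},
\[
\E\sup_{|w|\le1}|R(w\bZ)|^2\le2\sum_{k\ge0}2^k\,\E|R_{[k]}(\bZ)|^2\le8\sum_m|R_m|\Big(\frac{4s}\Lambda\Big)^{|m|}\le8e^{-26s}.
\]
The variable $\lambda\cdot\bZ$ is complex Gaussian with variance $s$, so $\P(|\lambda\cdot\bZ|>3s)=e^{-9s}$. If $|\lambda\cdot\bZ|\le3s$, then $|G_\lambda(w\bZ)|\ge e^{-4s}$ for all $|w|\le1$.

Let $E$ be the event that $w\mapsto A(w\bZ)$ has no zero in the closed unit disc. Since $AB=G_\lambda+R$, Markov's inequality gives
\[
\P(E^c)\le e^{-9s}+8e^{-18s}\le e^{-7s}.
\]
On $E$ we apply Lemma~\ref{lem:circle}, with $c_k=\Phi_{[k]}(\bZ)$. Because $e^{it}\bZ$ has the law of $\bZ$,
\[
\E\big[\I_E\exp|\Phi_{[k]}(\bZ)|\big]\le2K^2\,\E|A(\bZ)|^2\le32e^{2\Lambda+s}\le e^{7s}.
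\]
Consequently,
\[
\P\big(|\Phi_{[k]}(\bZ)|\ge14s\big)\le2e^{-7s}<e^{-6s}.
\]
Put $v_k^2=\E|\Phi_{[k]}(\bZ)|^2$. For $2\le k\le s$, comparison with Lemma~\ref{lem:chaos} shows that $v_k\le28e\sqrt{ks}\le80\sqrt{ks}$. Using \eqref{eq:fock} and the Cauchy--Schwarz inequality once more, we find
\[
\|\Phi_{[k]}\|_1\le v_k\Bigg(\Big(\frac\Lambda s\Big)^k\sum_{|m|=k}\frac{\lambda^m}{m!}\Bigg)^{1/2}
=\frac{v_k}{\sqrt{k!}}\Big(\frac{\Lambda}{\sqrt s}\Big)^k\le80\sqrt s\,\Big(\frac{\Lambda}{\sqrt s}\Big)^k.
\]
As $\Lambda/\sqrt s\le1/2$, summing over $k$ gives \eqref{eq:gamma}.

\emph{Step 3: proof of \eqref{eq:gamma} for $\tau=\tau_2$.} Let $z\in\C^d$ satisfy $\sum_i\lambda_i|z_i|\le s$. Then $|z_i|\le ds$, so \eqref{eq:Rsmall} gives $|R(z)|<e^{-2s}\le|G_\lambda(z)|$. Hence $A(z)\ne0$. Also $|A(z)/A_0|\le2Ke^s\le e^{4s}$, and Lemma~\ref{lem:circle} implies that $|\Phi_{[k]}(z)|\le9s$ for all such $z$.

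Let $|m|=k$. We apply Cauchy's estimate with the radii $sm_i/(k\lambda_i)$, setting the variables with $m_i=0$ equal to zero. This gives
\[
|\Phi_m|\le9s\Big(\frac ks\Big)^k\frac{\lambda^m}{\prod_im_i^{m_i}}\le9s\Big(\frac ks\Big)^k\frac{\lambda^m}{m!}.
\]
Therefore $\|\Phi_{[k]}\|_1\le9s(e\Lambda/s)^k$, and \eqref{eq:gamma} follows because $e\Lambda/s\le1/2$.

\emph{Step 4: conclusion.} We have $\Phi_{[1]}(z)=\tilde\mu\cdot z$ with $\tilde\mu_i=A_{e_i}/A_0$. By \eqref{eq:trunc}, $0\le\tilde\mu_i\le\mu_i$ and $|\mu-\tilde\mu|\le K^2\eps\le\tau$. Put $\Psi=\sum_{2\le k\le s}\Phi_{[k]}$ and $\kappa=A_0e^{|\tilde\mu|}$. Let $\mathcal T$ be the operator that deletes all terms of degree greater than $s$. It is a contraction for $\|\cdot\|_1$, and
\[
\mathcal TA=\kappa\,\mathcal T(G_{\tilde\mu}e^\Psi).
\]
Write $\hat p$ for the generating function of $\bX$. By \eqref{eq:trunc}, \eqref{eq:gamma} and Markov's inequality,
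\begin{align*}
\|\hat p-\mathcal TA\|_1&\le K\eps+\P(|\bX+\bY|>s)\le K\eps+\eps+\Lambda/s\le2\tau,\\
\|\mathcal T(G_{\tilde\mu}e^\Psi)-G_{\tilde\mu}\|_1&\le e^{160\tau}-1+3\Lambda/s\le180\tau.
\end{align*}
Thus $\|\hat p-\kappa G_{\tilde\mu}\|_1\le(2+180\kappa)\tau$. Evaluating at $z=(1,\dots,1)$, we see that $|1-\kappa|$ obeys the same bound, which forces $\kappa\le2$. It follows that
\[
d_{TV}(\bX,\Pi_{\tilde\mu})=\tfrac12\|\hat p-G_{\tilde\mu}\|_1\le362\tau.
\]
Finally, $d_{TV}(\Pi_{\tilde\mu},\Pi_\mu)\le|\mu-\tilde\mu|\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\tau=\min\{\tau_1,\tau_2\}$. If $\tau\le10^{-3}$, apply Proposition~\ref{prop:upper}. Otherwise, $\Delta(\bX)\le1\le1000\tau$.
\end{proof}

We next construct the examples. An elementary observation is used twice: if two probability measures $\nu$ and $\nu'$ on a countable set are proportional on a subset $\cG$, then
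\begin{equation}\label{eq:prop}
d_{TV}(\nu,\nu')\le\max\{\nu(\cG^c),\nu'(\cG^c)\}.
\end{equation}
Indeed, if $\nu\le\nu'$ on $\cG$, say, then $(\nu-\nu')_+$ vanishes on $\cG$.

\begin{remark}\label{rem:fixed}
\normalfont
For fixed $d$ and $\lambda\ne0$, the order $\log L/L$ in \eqref{eq:main} is attained. It suffices to treat $d=1$, since the remaining coordinates can be split into exact Poisson variables. Put
\[
a=\lambda/2,\qquad N=\lceil2L/\log L\rceil,\qquad\delta=a^2/(8N),
\]
and write $e^{az\pm\delta z^2}=\sum_nc_n^\pm z^n$. The ratios $r_n=(n+1)c^\pm_{n+1}/c^\pm_n$ satisfy $r_0=a$ and $r_n=a\pm2\delta n/r_{n-1}$. By induction, $a/2\le r_n\le3a/2$ for $n\le N$, so that $0<c_n^\pm\le(3a/2)^n/n!$ in this range.

Let $X^+$ and $X^-$ be independent, with mass functions proportional to $c_n^+$ and $c_n^-$ on $\{0,\dots,N\}$. The law of $X^++X^-$ is proportional to $\Pi_\lambda$ on this set. By \eqref{eq:prop}, the two laws are at distance at most $\sum_{n>N}(3a)^n/n!$, which is at most $\eps$ for small $\eps$. The functional $2p(0)p(2)-p(1)^2$ is Lipschitz for $d_{TV}$ and vanishes on Poisson laws, whereas for $X^+$ it equals $2\delta p(0)^2\ge2\delta e^{-3a}$. Hence $\Delta(X^+)\ge c(\lambda)\log L/L$.
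\end{remark}

To obtain Theorem~\ref{thm:lower}, we replace the coefficients $c_n^\pm$ by a forest polynomial. Put $\rho=1/16$ and let $w_k$ be the $k$-th derivative of $u\mapsto1+\rho\sin u$ at zero. Thus
\[
w_0=1,\qquad w_{2j}=0\quad(j\ge1),\qquad w_{2j+1}=(-1)^j\rho\quad(j\ge0).
\]
Let $T$ be a finite set, and let $H=(H_{xy})_{x,y\in T}$ be a real symmetric matrix with zero diagonal. We define
\[
\cF(H)=\sum_{\ff}\ \prod_{\{x,y\}\in\ff}H_{xy}\ \prod_{x\in T}w_{\deg_\ff(x)},
\]
where $\ff$ ranges over all forests with vertex set $T$, isolated vertices being allowed. In particular, $\cF(H)=1$ if $|T|\le1$, and $\cF(H)=1+\rho^2H_{xy}$ if $T=\{x,y\}$. We write $H_S$ for the principal submatrix indexed by $S\subset T$, and $\|H\|$ for the Euclidean operator norm.

\begin{proposition}\label{prop:forest}
\begin{enumerate}
\item[(a)] For every $H$ as above, $\sum_{S\subset T}\cF(H_S)\,\cF(-H_{T\setminus S})=2^{|T|}$.
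\item[(b)] There is an absolute constant $c_0>0$ such that, whenever $N\ge2$, $|T|\le N$ and $\|H\|\le c_0/\log N$, one has $0<\cF(H)\le2^{|T|}$.
\end{enumerate}
\end{proposition}

The hypothesis of (b) allows row sums of $H$ of order $\sqrt N/\log N$, so positivity cannot be read off from the absolute values of the entries. We use a Gaussian representation instead.

Let $0<\sigma\le1$ and $\|H\|\le\sigma^2/4$. Let $(a,b)$ be a centred Gaussian vector in $\R^T\times\R^T$ with covariance matrix
\begin{equation}\label{eq:cov}
\Sigma=\begin{pmatrix}\sigma^2I&H\\H&\sigma^2I-H\end{pmatrix}.
\end{equation}
The eigenvalues of $\Sigma$ lie in $[\sigma^2/2,3\sigma^2/2]$. Put $\phi(u)=1+\rho e^{\sigma^2/2}\sin u$ and
\[
M=M(a,b)=\diag\big(\phi(a_x)+b_x\phi'(a_x)\big)-\diag\big(\phi''(a_x)\big)H.
\]

\begin{lemma}\label{lem:rep}
We have $\E\det M=\cF(H)$. Moreover, for every $x\in T$,
\begin{equation}\label{eq:ward}
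\E[b_x\det M]=\sigma^2\,\E[\partial_{b_x}\det M].
\end{equation}
\end{lemma}

\begin{proof}
We prove the first identity together with
\begin{equation}\label{eq:ab}
\E[\partial_{a_y}\det M]=\E[\partial_{b_y}\det M],\qquad y\in T.
\end{equation}
Equation \eqref{eq:ward} follows from \eqref{eq:ab} by Gaussian integration by parts, since \eqref{eq:cov} gives
\[
\E[b_x\det M]=\sigma^2\,\E[\partial_{b_x}\det M]+\sum_yH_{xy}\,\E[(\partial_{a_y}-\partial_{b_y})\det M].
\]

The function $\phi$ is the linear combination of the functions $u\mapsto e^{pu-\sigma^2p^2/2}$, for $p=0,i,-i$, with coefficients $1,\rho/(2i),-\rho/(2i)$. The number $w_k$ is the same linear combination of the powers $p^k$, where $0^0=1$. The determinant is linear in each row, and row $x$ of $M$ is linear in $\phi$. It therefore suffices to prove both identities when $\phi$ is replaced in row $x$ by $e^{p_xu-\sigma^2p_x^2/2}$ and $w_{\deg_\ff(x)}$ is replaced by $p_x^{\deg_\ff(x)}$, for arbitrary $p\in\C^T$. All expressions are entire in $p$, so we may take the $p_x$ real and non-zero.

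Put $\omega_{xy}=p_xH_{xy}p_y$ and $\omega(\ff)=\prod_{\{x,y\}\in\ff}\omega_{xy}$. The polynomial $\cF(H)$ becomes $\sum_\ff\omega(\ff)$. After conjugation by $\diag(p_x)$, we have
\begin{equation}\label{eq:detp}
\det M=e^{p\cdot a-\sigma^2p\cdot p/2}\,\det\big(\diag(1+p_xb_x)-\omega\big).
\end{equation}
The exponential factor is a probability density that shifts the mean of $b$ to $Hp$ and leaves its covariance unchanged. Hence
\[
\E\det M=\E\det\big(\mathcal L+\diag(q_x)\big),\qquad q_x=1+p_xb_x,
\]
where $\mathcal L=\diag(\sum_y\omega_{xy})-\omega$ is the weighted Laplacian. The principal-minors matrix-tree theorem \cite{Chaiken} states that
\begin{equation}\label{eq:mtt}
\det\big(\mathcal L+\diag(q_x)\big)=\sum_{(\ff,J)}\omega(\ff)\prod_{x\in J}q_x.
\end{equation}
Here the sum is over forests $\ff$ on $T$ and sets $J$ of roots, one in each tree of $\ff$.

Distinct variables $q_x$ and $q_y$ have mean one and covariance $-\omega_{xy}$. By Wick's formula, $\E\prod_{x\in J}q_x$ is the sum, over the partial matchings of $J$, of the product of $-\omega_{xy}$ over the matched pairs. Add the matched pairs to $\ff$ as edges. The result is a forest $\fg$ in which each tree carries exactly one mark: either a vertex, namely an unmatched root, or an edge, namely a matched pair. This correspondence is a bijection, and the weight of a term is $\omega(\fg)$ times $-1$ for each marked edge. Summing over the marks, we get
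\[
\E\det M=\sum_\fg\omega(\fg)\prod_{\ft\text{ tree of }\fg}\big(|V(\ft)|-|E(\ft)|\big)=\sum_\fg\omega(\fg),
\]
which is the first identity.

By \eqref{eq:detp}, $\E[\partial_{a_y}\det M]=p_y\sum_\fg\omega(\fg)$. On the other hand, $\partial_{b_y}$ acts on \eqref{eq:mtt} as $p_y\partial_{q_y}$. It therefore produces a factor $p_y$ and retains exactly the terms in which $y$ is an unmatched root. In these terms the tree of $\fg$ containing $y$ is marked at $y$, while the marks of every other tree again sum to one. Thus $\E[\partial_{b_y}\det M]=p_y\sum_\fg\omega(\fg)$, which proves \eqref{eq:ab}.
\end{proof}

We also use the concentration inequality that follows from the Bakry--\'Emery criterion and Herbst's argument \cite[Chapter 5]{BGL}. Suppose that a probability measure $\nu$ on a Euclidean space has a smooth density $e^{-V}$ with $\nabla^2V\ge\kappa I$, where $\kappa>0$. Then, for every $1$-Lipschitz function $f$ and every $r\ge0$,
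\begin{equation}\label{eq:herbst}
\nu\Big(f\ge\int f\,d\nu+r\Big)\le e^{-\kappa r^2/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
(a) Expanding both factors, we obtain a sum over forests $\ff$ on $T$ in which every tree is assigned either to $S$ or to $T\setminus S$. Summing over the assignments multiplies the weight of $\ff$ by $\prod_\ft(1+(-1)^{|E(\ft)|})$. A tree with at least one edge has non-zero weight only if all its degrees are odd. It then has an even number of vertices, and so an odd number of edges. Hence only the forest without edges contributes, and its contribution is $2^{|T|}$.

(b) Let $n=|T|\ge1$ and put $\sigma^2=4c_0/\log N$, so that $\|H\|\le\sigma^2/4$. By taking $c_0$ small, we can make $\sigma$ smaller than any given absolute constant and ensure that
\begin{equation}\label{eq:sigma}
\sigma^2\le1/512\qquad\text{and}\qquad e^{-1/(64\sigma^2)}\le1/N.
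\end{equation}
Note that $\phi-1$ and all derivatives of $\phi$ are bounded by $1/8$ in absolute value.

\emph{Step 1: a log-concave comparison measure.} Fix a smooth, odd, non-decreasing function $\chi$ with bounded first and second derivatives, such that $\chi(u)=u$ on $[-1,1]$ and $|\chi(u)|\le\min\{|u|,2\}$. Let $\tM$ be obtained from $M$ by replacing each $b_x$ with $\chi(b_x)$. Then $\|\tM-I\|\le1/2$, so that
\[
0<\det\tM\le(3/2)^n\qquad\text{and}\qquad\|\tM^{-1}\|\le2.
\]
Let $\nu$ be the probability measure whose density with respect to the law of $(a,b)$ is proportional to $\det\tM$. We write $\langle\cdot\rangle$ for expectation under $\nu$.

The matrix $\tM$ has the form $D_1+D_2H$, where $D_1$ and $D_2$ are diagonal. Their entries at $x$ are functions of $(a_x,b_x)$ whose first and second derivatives are bounded by an absolute constant. Hence, for a Euclidean unit vector $v\in\R^T\times\R^T$, the Hilbert--Schmidt norm of $\partial_v\tM$ and the trace norm of $\partial_v^2\tM$ are at most $C$. It follows that
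\[
\big|\partial_v^2\log\det\tM\big|=\big|\tr(\tM^{-1}\partial_v^2\tM)-\tr\big((\tM^{-1}\partial_v\tM)^2\big)\big|\le C.
\]
Since $\Sigma^{-1}\ge\frac{2}{3\sigma^2}I$, the measure $\nu$ satisfies \eqref{eq:herbst} with $\kappa=1/(2\sigma^2)$ when $\sigma$ is small.

\emph{Step 2: a self-improving bound.} Put $Q=\det M/\det\tM$ and $\mathfrak m=\max_x|\langle b_x\rangle|$. We claim that
\begin{equation}\label{eq:boot}
\mathfrak m\le\tfrac12\qquad\text{implies}\qquad\mathfrak m\le\tfrac14\quad\text{and}\quad|\langle Q\rangle-1|\le\tfrac18.
\end{equation}
Assume that $\mathfrak m\le1/2$, and consider the $1$-Lipschitz function
\[
f=\Big(\sum_x\big(|b_x|-\tfrac34\big)_+^2\Big)^{1/2}.
\]
Applying \eqref{eq:herbst} to $\pm b_x$ and using \eqref{eq:sigma}, we obtain
\[
\langle f^2\rangle\le n\int_0^\infty4r\,e^{-(r+1/4)^2/(4\sigma^2)}\,dr\le8n\sigma^2e^{-1/(64\sigma^2)}\le\frac1{64}.
\]
So $\langle f\rangle\le1/8$, and \eqref{eq:herbst} applied to $f$ gives $\nu(f\ge u)\le e^{-u^2/(16\sigma^2)}$ for $u\ge1/4$. If $\sigma$ is smaller than a suitable absolute constant, this implies
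\begin{equation}\label{eq:tail}
\big\langle2(2+f)e^{4f^2}\I\{f\ge\tfrac14\}\big\rangle\le\tfrac18,\qquad\text{and hence}\qquad\langle e^{4f^2}\rangle\le2.
\end{equation}

The difference $M-\tM$ is diagonal, with entries $(b_x-\chi(b_x))\phi'(a_x)$. Thus column $x$ of $\tM^{-1}M$ has Euclidean norm at most
\[
1+\tfrac14|b_x|\,\I\{|b_x|>1\}\le\exp\big(4(|b_x|-\tfrac34)_+^2\big).
\]
By Hadamard's inequality, $|Q|\le e^{4f^2}$. Further, $Q=1$ when $f<1/4$, and $|b_x|\le\frac34+f$. Together with \eqref{eq:tail}, these facts yield
\begin{equation}\label{eq:Qclose}
\big\langle(1+|b_x|)\,|Q-1|\big\rangle\le\tfrac18,\qquad x\in T.
\end{equation}
The derivative $\partial_{b_x}\det M$ is the determinant of $M$ with column $x$ replaced by $\phi'(a_x)e_x$. Hadamard's inequality therefore also gives $|\partial_{b_x}\det M|\le e^{4f^2}\det\tM$. Dividing \eqref{eq:ward} by $\E\det\tM$, we find
\[
|\langle b_xQ\rangle|\le\sigma^2\langle e^{4f^2}\rangle\le2\sigma^2.
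\]
Now \eqref{eq:Qclose} shows that $|\langle b_x\rangle|\le2\sigma^2+\frac18\le\frac14$ and $|\langle Q\rangle-1|\le\frac18$. This proves \eqref{eq:boot}.

\emph{Step 3: continuity.} Keep $\sigma$ fixed and replace $H$ by $tH$, where $0\le t\le1$. The corresponding quantity $\mathfrak m(t)$ is continuous in $t$ by dominated convergence, and \eqref{eq:boot} holds for every $t$. For $t=0$, all the variables $a_x,b_x$ are independent under $\P$ and $\tM$ is diagonal, so
\[
|\langle b_x\rangle|=\frac{|\E[b_x\chi(b_x)\phi'(a_x)]|}{\E[\phi(a_x)+\chi(b_x)\phi'(a_x)]}\le\frac{\sigma^2}4.
\]
As $\mathfrak m(t)$ takes no value in $(\frac14,\frac12]$, we conclude that $\mathfrak m(1)\le\frac14$. By Lemma~\ref{lem:rep} and \eqref{eq:boot},
\[
\cF(H)=\langle Q\rangle\,\E\det\tM\in\big(0,\tfrac98(\tfrac32)^n\big]\subset(0,2^n].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $N=\lceil4L\rceil$ and let $\bP$ have the law $\Pi_\lambda$. We identify subsets of $\{1,\dots,d\}$ with their indicator vectors. Let $h$ be a symmetric $d\times d$ matrix with zero diagonal and independent uniform signs above the diagonal. By \cite[Corollary 4.4.8]{Versh}, there is an absolute constant $C_0\ge1$ such that, for each fixed set $S$ with $|S|\le N$, the inequality $\|h_S\|\le C_0\sqrt N$ fails with probability at most $4e^{-N}$. Define
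\[
\cG=\big\{S\subset\{1,\dots,d\}:\ |S|\le N,\ \|h_S\|\le C_0\sqrt N\big\}.
\]
This family is closed under taking subsets, and it contains all sets with at most two elements. The average of $\Pi_\lambda(\cG^c)$ over $h$ is at most
\[
\P(|\bP|>N)+\P\big(\max_iP_i\ge2\big)+4e^{-N}\le e^{2\theta-N}+\frac{\theta^2}d+4e^{-N}.
\]
For $\eps$ small in terms of $\theta$, we can therefore fix $h$ so that $\Pi_\lambda(\cG^c)\le\eps^3$.

Put $\delta=c_0/(C_0\sqrt N\log N)$. By Proposition~\ref{prop:forest}(b), $0<\cF(\pm\delta h_S)\le2^{|S|}$ for all $S\in\cG$. Let $\bX=\bX^+$ and $\bY=\bX^-$ be independent random elements of $\cG$ with
\[
\P(\bX^\pm=S)=\frac1{\Xi^\pm}\Big(\frac\theta{2d}\Big)^{|S|}\cF(\pm\delta h_S),\qquad S\in\cG.
\]
The normalising constants satisfy $1\le\Xi^\pm\le e^\theta$, and
\begin{equation}\label{eq:dom}
\P(\bX^\pm=m)\le\lambda^m/m!,\qquad m\in\N_0^d.
\end{equation}
For $T\in\cG$, Proposition~\ref{prop:forest}(a) gives
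\[
\P(\bX+\bY=T)=\frac{(\theta/d)^{|T|}}{\Xi^+\Xi^-}.
\]
So the law of $\bX+\bY$ is proportional to $\Pi_\lambda$ on $\cG$. By \eqref{eq:dom} and the Cauchy--Schwarz inequality,
\[
\P(\bX+\bY\notin\cG)\le e^\theta\,\E\big[2^{|\bP|}\I\{\bP\notin\cG\}\big]\le e^{5\theta/2}\eps^{3/2}\le\eps
\]
for small $\eps$. Now \eqref{eq:prop} yields $d_{TV}(\bX+\bY,\Pi_\lambda)\le\eps$.

It remains to bound $\Delta(\bX^\pm)$ from below. For a probability mass function $p$ on $\N_0^d$, let
\[
D(p)=\sum_{i<j}\big|p(0)p(e_i+e_j)-p(e_i)p(e_j)\big|.
\]
This functional vanishes on every law $\Pi_\mu$, and
\[
|D(p)-D(p')|\le\|p\otimes p-p'\otimes p'\|_1\le4\,d_{TV}(p,p').
\]
For the mass function $p^\pm$ of $\bX^\pm$, we have
\[
D(p^\pm)=\binom d2\Big(\frac{\theta}{2d\,\Xi^\pm}\Big)^2\rho^2\delta\ge\frac{\theta^2e^{-2\theta}\rho^2}{16}\,\delta.
\]
Thus $\Delta(\bX^\pm)\ge\theta^2e^{-2\theta}\rho^2\delta/64$. Since $\delta$ is of order $1/(\sqrt L\log L)$, the theorem follows.
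\end{proof}

We finally pass from vectors to processes. The events that depend on the counts in the cells of some finite measurable partition form an algebra, which generates the $\sigma$-field on the space of configurations. By the monotone class argument in \cite[proof of Proposition 2.5]{PT}, two point processes $\xi$ and $\eta$ therefore satisfy
\begin{equation}\label{eq:partition}
d_{TV}(\xi,\eta)=\sup d_{TV}\big((\xi(W_i))_{i\le d},(\eta(W_i))_{i\le d}\big),
\end{equation}
where the supremum is over all finite measurable partitions $W_1,\dots,W_d$ of $\X$.

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Let $\xi$ and $\zeta$ be independent, with $d_{TV}(\xi+\zeta,\Pi_\lambda)\le\eps$. Define $\Lambda$ and $\tau_1$ as in Proposition~\ref{prop:upper}; they do not depend on a dimension. We may assume that $\tau_1\le10^{-3}$. Then $\P(\xi(\X)=0)>0$, and
\[
\mu(W)=\frac{\P(\xi(W)=\xi(\X)=1)}{\P(\xi(\X)=0)}
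\]
defines a finite measure on $\X$. For any finite partition, apply Proposition~\ref{prop:upper} to the count vectors of $\xi$ and $\zeta$. The approximating Poisson vector has the means $\mu(W_i)$. Hence \eqref{eq:partition} gives
\begin{equation}\label{eq:processbound}
d_{TV}(\xi,\Pi_\mu)\le400\tau_1\qquad\text{and}\qquad|\mu|\le3\Lambda.
\end{equation}

Now let $\lambda$ be non-atomic, and split $\X$ into $d=\lceil\eps^{-4}\rceil$ sets $W_i$ of measure $\theta/d$. Consider the Markov kernel that maps $m\in\N_0^d$ to a point process by placing, for each $i$, exactly $m_i$ independent points with law $\lambda(\,\cdot\cap W_i)/\lambda(W_i)$. Apply it independently to the two vectors of Theorem~\ref{thm:lower}, and call the resulting processes $\xi$ and $\zeta$. The kernel turns sums into superpositions and maps the Poisson vector with means $\theta/d$ to $\Pi_\lambda$. So $d_{TV}(\xi+\zeta,\Pi_\lambda)\le\eps$. Counting the points in the sets $W_i$ recovers $\bX$ from $\xi$ and maps every Poisson process to a Poisson vector. Therefore $\Delta(\xi)\ge\Delta(\bX)$.
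\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Compound Poisson laws with independent jumps}\label{sec:cp}

Let $v_1,\dots,v_d\in\R^k$ be linearly independent over $\mathbb Q$. For $\lambda\in[0,\infty)^d$, denote by $\CP_\lambda$ the law of $\sum_iP_iv_i$, where $\bP$ has the law $\Pi_\lambda$. It is classical that all convolution factors of $\CP_\lambda$ are shifted laws of the same type; see \cite{Raikov,LO}. For a random vector $\bU$ in $\R^k$, put
\[
\Delta_v(\bU)=\inf\big\{d_{TV}(\bU-u,\CP_\mu):\ u\in\R^k,\ \mu\in[0,\infty)^d\big\}.
\]
The following result makes no assumption on the supports of the summands. For $k=d$ and $v_i=e_i$, it extends Theorem~\ref{thm:upper} to arbitrary random vectors. For $k=1$, one may take the $v_i$ to be logarithms of distinct primes.

\begin{theorem}\label{thm:cp}
Let $\bU$ and $\bV$ be independent random vectors in $\R^k$ with $d_{TV}(\bU+\bV,\CP_\lambda)\le\eps$. Then $\Delta_v(\bU)$ satisfies the bound \eqref{eq:main}, with another absolute constant.

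If $\lambda=(\theta/d,\dots,\theta/d)$, $d\ge\eps^{-4}$ and $\eps$ is small in terms of $\theta>0$, then there are such $\bU$ and $\bV$ with $\Delta_v(\bU)\ge c_\theta/(\sqrt L\log L)$.
\end{theorem}

\begin{proof}
Put $K=2e^{|\lambda|}$. The upper bound is trivial unless $L$ exceeds a large multiple of $1+|\lambda|$. We may therefore assume that $9K\eps\le\sqrt\eps\le e^{-3}$. Then
\[
\sum_u\P(\bU=u)\P(\bV=-u)=\P(\bU+\bV=0)\ge1/K.
\]
The terms in which one of the two factors is smaller than $1/(4K)$ contribute at most $1/(2K)$ in total. So there is a point $u$ at which both factors are at least $1/(4K)$.

Let $\Gamma=\{\sum_im_iv_i:m\in\N_0^d\}$. By independence,
\[
\P(\bU-u\notin\Gamma)\le4K\,\P(\bU+\bV\notin\Gamma)\le4K\eps,
\]
and the same holds for $\bV+u$. Let $\bX\in\N_0^d$ be the unique coefficient vector of $\bU-u$ when $\bU-u\in\Gamma$, and let $\bX=0$ otherwise. Define $\bY$ from $\bV+u$ in the same way. Then
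\[
d_{TV}(\bX+\bY,\Pi_\lambda)\le9K\eps\le\sqrt\eps\qquad\text{and}\qquad\Delta_v(\bU)\le\Delta(\bX)+\sqrt\eps.
\]
Theorem~\ref{thm:upper}, applied with $\sqrt\eps$ in place of $\eps$, proves the first assertion.

For the second, take $\bX$ and $\bY$ from the proof of Theorem~\ref{thm:lower}, and put $\bU=\sum_iX_iv_i$ and $\bV=\sum_iY_iv_i$. It suffices to show that $d_{TV}(\bU-u,\CP_\mu)<e^{-2\theta}/8$ forces $u=0$. Since $\P(\bU=0)\ge e^{-\theta}$, this inequality implies that $-u=\sum_im_iv_i$ for some $m\in\N_0^d$ with $\Pi_\mu(m)\ge e^{-\theta}/2$. If $m_i\ge1$ for some $i$, then
\[
\Pi_\mu(m-e_i)\ge\Pi_\mu(m-e_i)\,\Pi_\mu(m+e_i)=\frac{m_i}{m_i+1}\,\Pi_\mu(m)^2\ge\frac{e^{-2\theta}}8.
\]
But $\bU-u$ never takes the value $-u-v_i$, which is a contradiction.
\end{proof}

\subsection{Stability in a Wasserstein distance}\label{sec:wass}

For point processes $\xi$ and $\eta$ with finite intensity measures, Pianoforte and Turin \cite{PT} introduced the metric
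\[
d_\pi(\xi,\eta)=\sup\big|\E[g(\xi(W_1),\dots,\xi(W_d))]-\E[g(\eta(W_1),\dots,\eta(W_d))]\big|.
\]
The supremum is over all $d$, all disjoint measurable sets $W_1,\dots,W_d$, and all functions $g:\N_0^d\to\R$ that are $1$-Lipschitz for the $1$-norm. They showed that $d_{TV}\le d_\pi$ \cite[Proposition 2.5]{PT}. Let $\beta^\pi_\lambda(\eps)$ be defined like $\beta_\lambda(\eps)$, for processes with finite intensity measures, with $d_\pi$ replacing $d_{TV}$ both in the hypothesis and in the definition of $\Delta$.

\begin{theorem}\label{thm:wass}
Let $\lambda$ be a finite measure on $\X$, and put $\Lambda=1+|\lambda|$. Then
\[
\beta^\pi_\lambda(\eps)\le C\Lambda^2(\Lambda+\log L)\sqrt{\frac{\log L}L}.
\]
If $\lambda$ is non-zero and non-atomic, then $\beta^\pi_\lambda(\eps)=L^{-1/2+o(1)}$ as $\eps\to0$.
\end{theorem}

\begin{proof}
We may normalise the test functions by $g(0)=0$, so that $|g(m)|\le|m|$. Let $\xi$ and $\zeta$ be independent, with $d_\pi(\xi+\zeta,\Pi_\lambda)\le\eps$. The distance from $\xi$ to the empty process is at most $\E[\xi(\X)]\le\Lambda$, which gives the upper bound when $\tau_1>10^{-3}$.

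Otherwise \eqref{eq:processbound} applies. Let $\eta$ and $\eta'$ have the laws $\Pi_\lambda$ and $\Pi_\mu$. Truncating $g$ at the levels $\pm t$, we obtain
\[
d_\pi(\xi,\eta')\le800\,t\,\tau_1+\E(\xi(\X)-t)_++\E(\eta'(\X)-t)_+.
\]
By the hypothesis,
\[
\E(\xi(\X)-t)_+\le\E(\xi(\X)+\zeta(\X)-t)_+\le\eps+\E(\eta(\X)-t)_+.
\]
A Poisson variable $P$ with mean at most $3\Lambda$ satisfies $\E(P-t)_+\le\E e^{P-t}\le e^{6\Lambda-t}$. The choice $t=6\Lambda+\log L$ proves the upper bound.

For the lower bound, take the processes $\xi$ and $\zeta$ constructed in the proof of Theorem~\ref{thm:process}, with $\eps^3$ in place of $\eps$. By \eqref{eq:dom}, the second moments of their total masses are bounded in terms of $|\lambda|$ only. The Cauchy--Schwarz inequality then gives
\[
d_\pi(\xi+\zeta,\eta)\le\Big(2\eps^3\,\E\big[(\xi(\X)+\zeta(\X))^2+\eta(\X)^2\big]\Big)^{1/2}\le\eps
\]
for small $\eps$. Since $d_\pi\ge d_{TV}$, the $d_\pi$-distance from $\xi$ to every Poisson process is at least a constant multiple of $1/(\sqrt L\log L)$.
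\end{proof}

\end{document}
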